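\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{parag}[equation]{}
\newtheorem{fact}[equation]{Fact}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{porism}[equation]{Porism}
\newtheorem{warning}[equation]{Warning}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
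\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prk}{\mathrm{Pr}^{\kappa}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Spf}{Spf}
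\DeclareMathOperator{\cSpec}{cSpec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Higher Koszul duality for arbitrary $\E_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\E_n$-Koszul duality gives rise to an equivalence of $(\infty,n)$-categories for every augmented $\E_n$-algebra $B$ over every commutative ring spectrum. Iterated modules over the Koszul dual $B^!$ are the same as quasi-coherent sheaves of $(n-1)$-categories on the $(n-1)$-connected cover of the formal spectrum of $B$. If $B^!$ has connective augmentation ideal the cover is superfluous, and iterated $B^!$-modules form a completion of iterated $B$-modules. For the Koszul duals of connected algebras of finite type in characteristic zero, we show that the formal spectrum can be replaced by a noncommutative coaffine stack. This answers a question of Pascaleff, Pavia and Sibilla, who treated the chains on an iterated loop space. In characteristic $p$ the coaffine statement is false for every $n\geqslant2$, the obstruction being the powers of Frobenius.
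\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

This paper is about the relation between the higher module categories of two Koszul dual $\E_n$-algebras. Our goal is to express this relation as an equivalence of $(\infty,n)$-categories, with no assumption on where the algebras come from.

An $\E_n$-algebra has a category of modules, a $2$-category of modules over that category, and so on for $n$ steps. It is natural to expect that the resulting $n$-category for $B$ determines the one for $B^!$, up to a completion. Pascaleff, Pavia and Sibilla \cite{PPS} proved such a theorem for the cochains on a space and the chains on its iterated loop space, in characteristic zero. They asked whether anything similar holds for general $\E_n$-algebras, and what happens in positive characteristic. We answer the first question, over any base. The answer turns out to have a formal version, which holds in every characteristic, and a global version, which does not.

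We review the problem in Section \ref{intro:koszul}, and state our theorems in Section \ref{intro:results}.

\subsection{Koszul duality}\label{intro:koszul}
Let $A$ be an augmented $\E_n$-algebra and let $B=A^!$. We write $\RMod^n$ and $\LMod^n$ for the $n$-categories of iterated right and left modules. The pairing between $B$ and $A$ induces a functor
\begin{equation}\label{eq:naive}
\RMod^n_B\longrightarrow\LMod^n_A ,
\end{equation}
which is rarely an equivalence (Proposition \ref{prop:nomorita}). The problem is to correct its source, in terms of $B$ alone.

Suppose that $X$ is an $n$-connected space of finite type, and that $\kk$ is a field of characteristic zero. Take $A=\mathrm C_\bullet(\Omega^nX;\kk)$, so that $B=\mathrm C^\bullet(X;\kk)$. The main theorem of \cite{PPS} identifies $\LMod^n_A$ with the $n$-category of sheaves of $(n-1)$-categories on the coaffine stack of $B$, in the sense of \cite{Toen,DAGVIII}. Both the statement and the proof use that $B$ is commutative. The proof also uses the splitting of rational H-spaces into Eilenberg--MacLane spaces.

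For general algebras, the closest results come from deformation theory over a field. Lurie attaches to $A$ a formal moduli problem $\X_A$, defined on Artinian $\E_n$-algebras. For $n=1$ he identifies $A$-modules with ind-coherent sheaves on $\X_A$ \cite[Theorems 4.0.8 and 3.5.1]{DAGX}. For larger $n$, the deformation functor of an object in an $n$-category is not a formal moduli problem. Lurie for $n\leqslant2$, and Chen \cite{Chen} in general, show that it is approximated by the formal moduli problem of the $n$-fold endomorphism algebra, with an error in homotopical degrees below $n$. Iwanari \cite{Iwa25,Iwa26} removes the error by changing the objects. For an (almost) Artin algebra $R$ over a field, he proves an equivalence between $R$-linear and $R^!$-linear higher categories \emph{equipped with complete $t$-structures}.

We keep plain presentable higher categories, and change the parameter space instead. A pointwise $(n-1)$-connected functor cannot see an error in degrees below $n$. On the other hand, passing from $\X_A$ to its $(n-1)$-connected cover loses no information about $A$. These two observations give the formal version of the duality. A model for them is the description of representations of a commutative formal group by its enveloping algebra, as in \cite{Gai,GR}.

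\subsection{Main results}\label{intro:results}
Let $\Lambda$ be an $\E_\infty$-ring and let $n\geqslant1$. In Section \ref{sec:setup} we fix a category $\Art$ of Artinian $\E_n$-algebras. Over a field it is the usual one. Over a general $\Lambda$, an Artinian algebra comes with a finite filtration that witnesses its nilpotence. For a functor $Y$ from $\Art$ to spaces we put
\[
\QCoh^n(Y)=\lim_{R\in\Art,\ y\in Y(R)}\RMod^n_R .
\]
Thus $\QCoh^1$ consists of quasi-coherent sheaves and $\QCoh^2$ of sheaves of categories. The formal spectrum of an augmented algebra $B$ is the functor $\Spf B=\Map^\aug(B,-)$. We write $\tau_{\geqslant n}$ for the pointwise $(n-1)$-connected cover. Section \ref{sec:formal} contains our main theorem.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For every augmented $\E_n$-algebra $A$ over $\Lambda$ there is a natural equivalence of presentable $n$-categories $\QCoh^n(\tau_{\geqslant n}\X_A)\simeq\LMod^n_A$. In particular, for every augmented $\E_n$-algebra $B$,
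\[
\QCoh^n(\tau_{\geqslant n}\Spf B)\simeq\LMod^n_{B^!}.
\]
\end{introthm}

There is no finiteness, connectivity or commutativity hypothesis, and $\Lambda$ may be the sphere spectrum. The cover cannot be dropped in general (Warning \ref{warn:cover}), but it can for all connective algebras.

\begin{introthm}[Theorem \ref{thm:connective}]\label{thm:B}
If the augmentation ideal of $A$ is connective, then $\QCoh^n(\X_A)\simeq\LMod^n_A$. If moreover $A=B^!$, this reads
\[
\lim_{B\to R,\ R\in\Art}\RMod^n_R\simeq\LMod^n_{B^!}.
\]
\end{introthm}

So the correction that \eqref{eq:naive} needs is a completion. We also obtain a notion of iterated comodules over an $\E_n$-coalgebra, whose absence is pointed out in \cite{PPS}, together with its cobar duality (Corollary \ref{cor:coalgebra}).

In Section \ref{sec:coaffine} we pass from formal to global geometry. Let $\cSpec B$ be the functor $\Map(B,-)$ on \emph{all} connective $\E_n$-algebras over a field. The next theorem has the same shape and the same finiteness hypotheses as the main theorem of \cite{PPS}, but it applies to arbitrary algebras.

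\begin{introthm}[Theorem \ref{thm:coaffine}]\label{thm:C}
Let $\kk$ be a field of characteristic zero. Let $A$ be a connective $\E_n$-algebra with $\pi_0A=\kk$ and with each $\pi_iA$ finite dimensional. Then
\[
\QCoh^n(\cSpec A^!)\simeq\LMod^n_A .
\]
\end{introthm}

The hypothesis on the characteristic cannot be removed.

\begin{introthm}[Theorem \ref{thm:charp}]\label{thm:D}
For every prime $p$ and every $n\geqslant2$, the conclusion of Theorem \ref{thm:C} fails for $A=\F_p\oplus\F_p[1]$.
\end{introthm}

\subsection{Future directions}
We leave two questions open.

\begin{question}
For exactly which $A$ is the restriction $\QCoh^n(\X_A)\to\QCoh^n(\tau_{\geqslant n}\X_A)$ an equivalence?
\end{question}

\begin{question}
Over the sphere spectrum, does Theorem \ref{thm:B} remain true if the filtrations on the Artinian algebras are forgotten?
\end{question}

\subsection*{Notations and conventions}
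\begin{itemize}
\item ``Category'' means $(\infty,1)$-category, and $\cS$ is the category of spaces. We follow \cite{HA}. Degrees are homological.
\item ``Algebra'' means $\E_n$-algebra unless we say otherwise. The augmentation ideal of $A$ is $\m_A$, and $\Map^\aug$ is the space of augmented maps.
\item The free algebra on $V$ is $\Free(V)=\bigoplus_{w\geqslant0}T_w(V)$, where $T_w(V)=(\Conf_w(\mathbb R^n)\otimes V^{\otimes w})_{h\Sigma_w}$. For $w\geqslant1$, the space $\Conf_w(\mathbb R^n)/\Sigma_w$ has the homotopy type of a finite complex of dimension $(w-1)(n-1)$.
\item Loop spaces, connected covers and Postnikov towers of functors to pointed spaces are formed pointwise. We write $\Nat_*$ for the space of pointed natural transformations.
\item Our $n$ is the $n+1$ of \cite{PPS}.
\end{itemize}

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{Main setup}\label{sec:setup}
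We collect the facts we need on higher module categories in Section \ref{sec:modules}, and introduce formal spectra in Section \ref{sec:art}.

\subsection{Iterated module categories}\label{sec:modules}

\begin{parag}
Fix an uncountable regular cardinal $\kappa$. Let $\Prk$ be the category of $\kappa$-compactly generated categories and of left adjoints that preserve $\kappa$-compact objects. It is itself an object of $\CAlg(\Prk)$ \cite[Proposition 2.3]{Aoki}. Set
\[
\V_0=\Mod_\Lambda,\qquad \V_j=\Mod_{\V_{j-1}}(\Prk).
\]
Each $\V_j$ is presentable and closed symmetric monoidal, with $\kappa$-compact unit $\one$. Its objects are the \emph{presentable $\Lambda$-linear $j$-categories}. For inaccessible $\kappa$, the $\kappa$-compact objects of $\V_j$ are the presentable $j$-categories of Stefanich \cite{Ste}. We take $\kappa$ so large that the algebras under discussion are $\kappa$-compact as $\Lambda$-modules.

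Write $\iota\C=\Map(\one,\C)$. A \emph{pointing} of $\C\in\V_j$ is a point $x\in\iota\C$. For $j\geqslant1$ this is a $\kappa$-compact object of $\C$. We write $\End(\C)\in\V_{j-1}$ for its endomorphism algebra, pointed by the identity. The loop space $\Omega\iota\C$ is the union of the invertible components of $\iota\End(\C)$. So for a pointed $\C\in\V_n$ we have
\begin{equation}\label{eq:loops}
\Omega^n\iota\C\simeq\GL_1(\End^n\C).
\end{equation}
\end{parag}

\begin{fact}[{\cite[\S\S4.8.4--4.8.5]{HA}}]\label{fact:modules}
Let $j\geqslant1$, and let $S$ be an associative algebra in $\V_{j-1}$.
\begin{enumerate}
\item The functor $S\mapsto(\RMod_S,S)$, from associative algebras in $\V_{j-1}$ to pointed objects of $\V_j$, is symmetric monoidal, fully faithful and left adjoint to $\End$.
\item For $\C\in\V_j$ we have $\C\otimes\RMod_S\simeq\RMod_S(\C)$ and $\C\otimes\LMod_S\simeq\LMod_S(\C)$.
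\item If $S$ is $\kappa$-compact as an object, then $\RMod_S$ is dualizable, with dual $\LMod_S$. In particular it is $\kappa$-compact.
\end{enumerate}
These statements are proved in \emph{loc.\ cit.}\ for all presentable categories. They restrict to $\Prk$ because a linear functor out of $\RMod_S$ preserves $\kappa$-compact objects exactly when it sends $S$ to a $\kappa$-compact object. For (3) one also uses that the diagonal bimodule is $\kappa$-compact, being the realization of the bar resolution.
\end{fact}

Iterating (1), with Dunn additivity, gives a fully faithful symmetric monoidal left adjoint
\[
\RMod^n\colon\Alg_{\E_n}(\Mod_\Lambda)\longrightarrow(\V_n)_{\one/},
\]
whose right adjoint is $\End^n$. By (3), the objects $\RMod^j_A$ are dualizable for $1\leqslant j\leqslant n$. We put
\[
\LMod^n_A=\Hom(\RMod^n_A,\one).
\]
Its objects are the presentable $(n-1)$-categories with a left action of $A$. It is contravariant in $A$, and an augmentation of $A$ gives it a pointing.

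\begin{parag}
We recall Koszul duality from \cite[\S\S5.2.3 and 5.2.5]{HA}. Let $P$ be an augmented algebra in a stable presentably symmetric monoidal category. Its Koszul dual $P^!$ has the following universal property: a map $S\to P^!$ is an algebra map $S\otimes P\to\one$, together with an identification of its restriction to $P$ with the augmentation. Hence
\[
\Map^\aug(S,P^!)\simeq\Map^\aug(P,S^!),
\]
and $(-)^!$ takes colimits to limits. The algebra $P^!$ is the linear dual of the $\E_n$-coalgebra $\Barc^nP$, whose underlying object is obtained by iterating $\Barc P=\one\otimes_P\one$. The functor $\Barc^n$ has a right adjoint $\Cobar^n$. Finally, $\Barc$ takes the free $\E_j$-algebra on $V$ to the free $\E_{j-1}$-algebra on $V[1]$.
\end{parag}

\begin{lemma}\label{lem:theta}
For an augmented $\Lambda$-algebra $P$ there is a natural equivalence $\End^n(\LMod^n_P)\simeq P^!$. Hence there is a natural pointed functor
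\[
\theta_P\colon\RMod^n_{P^!}\longrightarrow\LMod^n_P
\]
such that $\End^n(\theta_P)$ is an equivalence.
\end{lemma}
\begin{proof}
A pointed map $\RMod^n_S\to\LMod^n_P$ is a map $\RMod^n_{S\otimes P}\to\one$, together with an identification of its restriction to $\RMod^n_P$ with the augmentation. Since $\RMod^n$ is fully faithful, this is the same as a map $S\to P^!$. Take $\theta_P$ to be the counit of the adjunction.
\end{proof}

Being right adjoint to a symmetric monoidal functor, $\End^n$ comes with K\"unneth maps $\End^n\C\otimes\End^n\D\to\End^n(\C\otimes\D)$.

\begin{lemma}\label{lem:kunneth}
Let $\C\in\V_n$ be pointed. Put $Z=\End^n\C$, and let $e$ be the base point of $E=\End^{n-1}\C$.
\begin{enumerate}
\item For an algebra $R$ we have $\End^n(\C\otimes\RMod^n_R)\simeq\Hom_E(e,e\otimes R)$, naturally in $R$. The K\"unneth map is the canonical map from $Z\otimes R$.
\item For an augmented algebra $P$ we have
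\[
\End^{n-1}(\C\otimes\LMod^n_P)\simeq E\otimes\LMod_{\Barc^{n-1}P},\qquad
\End^n(\C\otimes\LMod^n_P)\simeq\Hom(\Barc^nP,Z).
\]
The K\"unneth map is the canonical map $Z\otimes P^!\to\Hom(\Barc^nP,Z)$.
\end{enumerate}
In particular the K\"unneth maps are equivalences if $R$, respectively $\Barc^nP$, is a perfect $\Lambda$-module.
\end{lemma}
\begin{proof}
Let $(\D,x)$ be a pointed object of $\V_j$, and let $S$ be an associative algebra in $\V_{j-1}$. The base point of $\RMod_S(\D)$ is the free module on $x$, whose endomorphism object is $\Hom(x,x\otimes S)$. If $S$ is dualizable, the canonical map from $\End(\D)\otimes S$ to this object is an equivalence. This applies to $S=\RMod^{j-1}_R$ for $j=n,\dots,2$. The step $j=1$ then gives (1).

Now let $S$ be augmented. The base point of $\LMod_S(\D)$ is $x$ with the trivial action. The trivial module functor has left adjoint $\one\otimes_S-$, so the endomorphism object is
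\[
\Hom(\Barc S\otimes x,x)\simeq\Hom(\Barc S,\End\D),
\]
pointed by the augmentation of $\Barc S$. Take $S=\RMod^{j-1}_{P'}$, where $j\geqslant2$ and $P'$ is an augmented $\E_j$-algebra. Then $\Barc S\simeq\RMod^{j-1}_{\Barc P'}$, because $\RMod^{j-1}$ is symmetric monoidal and preserves geometric realizations. This object is dualizable. So the K\"unneth map
\[
\End(\D)\otimes\LMod^{j-1}_{\Barc P'}\longrightarrow\End(\D\otimes\LMod^j_{P'})
\]
is an equivalence. We apply this for $j=n,\dots,2$, and finish with the step $j=1$.
\end{proof}

\begin{corollary}\label{cor:units}
Let $P$ be an augmented algebra and let $S$ be any algebra. At the base point $P\to\Lambda\to S$ we have, naturally in $S$,
\[
\Omega^n\Map(P,S)\simeq\fib\big(\GL_1\Hom(\Barc^nP,S)\to\GL_1S\big).
\]
\end{corollary}
\begin{proof}
By full faithfulness, $\Map(P,S)$ is the fiber of $\iota(\RMod^n_S\otimes\LMod^n_P)\to\iota\RMod^n_S$. Apply \eqref{eq:loops} and Lemma \ref{lem:kunneth}(2).
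\end{proof}

\subsection{Artinian algebras and formal spectra}\label{sec:art}

\begin{parag}
We treat two settings at the same time. Each consists of a symmetric monoidal category $\cE$, a symmetric monoidal left adjoint $|-|\colon\cE\to\Mod_\Lambda$, and a set of invertible objects that we call \emph{lines}.
\begin{itemize}
\item In the \emph{plain setting}, $\Lambda=\kk$ is a field, $\cE=\Mod_\kk$, and $|-|$ is the identity. The only line is $\kk$.
\item In the \emph{filtered setting}, $\Lambda$ is arbitrary. The category $\cE=\Fun(\mathbb Z,\Mod_\Lambda)$ consists of filtered modules $\cdots\to F_wM\to F_{w+1}M\to\cdots$, with Day convolution, and $|M|=\colim F_wM$. Let $\Lambda(w)$ corepresent $F_w$. The lines are the objects $\Lambda(-w)$ with $w\geqslant1$.
\end{itemize}
Using a filtration to force convergence in Koszul duality is a standard device; see \cite{FG,Mat,Bur}.
\end{parag}

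\begin{defn}\label{def:art}
We define two full subcategories of the category of augmented algebras in $\cE$. Below, $L$ ranges over the lines, $j\geqslant1$, and $\one\oplus L[j]$ is the trivial square-zero algebra.
\begin{enumerate}
\item $\Art$ is the smallest one that contains $\one$, and contains $R\times_{\one\oplus L[j]}\one$ for every map $R\to\one\oplus L[j]$ with $R\in\Art$.
\item $\Cell$ is the smallest one that contains $\one$, and contains $P\amalg_{\Free(L^\vee[-j-n])}\one$ for every map $\Free(L^\vee[-j-n])\to P$ with $P\in\Cell$.
\end{enumerate}
\end{defn}

In the plain setting, $\Art$ consists of the connective, finite dimensional augmented algebras whose $\pi_0$ is local \cite[\S4.5]{DAGX}. In both settings, $\Cell$ is closed under finite coproducts and contains $\Free(L^\vee[-j])$ for $j\geqslant n$.

\begin{proposition}\label{prop:biduality}
Koszul duality in $\cE$ restricts to mutually inverse anti-equivalences between $\Cell$ and $\Art$. For $P\in\Cell$, the object $\Barc^nP$ is dualizable and $|P^!|\simeq|P|^!$.
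\end{proposition}
\begin{proof}
We have $\Barc^n\Free(V)\simeq\one\oplus V[n]$, and $\Barc^n$ preserves pushouts. So $\Barc^nP$ is dualizable for $P\in\Cell$, and it follows that $|P^!|\simeq|P|^!$.

The algebra $\Free(L^\vee[-j-n])^!$ has underlying object $\one\oplus L[j]$. It comes from a graded algebra whose augmentation ideal lies in a single nonzero weight, so it is the trivial square-zero algebra. Thus $(-)^!$ takes the pushouts in Definition \ref{def:art}(2) to the pullbacks in Definition \ref{def:art}(1). It now suffices to show that $P\to P^{!!}$ is an equivalence for $P\in\Cell$. For then $(-)^!$ is fully faithful on $\Cell$, and its image is $\Art$ by induction.

Filtering $P$ by its cells gives, as associated graded, a free algebra on finitely many generators. In the plain setting they have degree $\leqslant-n$. So $\m_P$ has homotopy in degrees $\leqslant-n$, finite dimensional in each degree. For such algebras $P\simeq P^{!!}$ is \cite[Theorem 4.4.5]{DAGX}.

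Consider the filtered setting. Both $P$ and $P^{!!}$ have $F_i=0$ for $i<0$. For $P^{!!}$ this holds because it is dual to $\Barc^n(P^!)$, which is built under colimits from shifts of the $\Lambda(-w)$ with $w\geqslant0$. So we may check the claim after applying $\gr$. This functor is symmetric monoidal and preserves colimits. It also commutes with $\Hom(-,\one)$, being base change to the dualizable algebra $\mathrm{cofib}(\Lambda(1)\to\Lambda(0))$. Hence it commutes with $(-)^!$.

The algebra $\gr P$ belongs to the category $\mathcal G$ of augmented graded algebras whose augmentation ideal lies in positive weights and is perfect in each weight. By \cite[Appendix A]{Bur}, $\Barc^n$ is an equivalence from positively graded augmented algebras to positively graded coaugmented coalgebras. It preserves weightwise perfectness, since in each weight it is a finite colimit. Linear duality is a symmetric monoidal anti-equivalence between weightwise perfect objects in weights $\geqslant0$ and those in weights $\leqslant0$. So $(-)^!$ is fully faithful on $\mathcal G$, and $(-)^{!!}$ preserves $\mathcal G$. For $Q,Q'\in\mathcal G$ we get
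\[
\Map^\aug(Q',Q)\simeq\Map^\aug(Q^!,Q'^!)\simeq\Map^\aug(Q',Q^{!!}).
\]
By the Yoneda lemma, $Q\simeq Q^{!!}$.
\end{proof}

For $R\in\Art$ we put $P_R=|R^!|$. Then $P_R^!\simeq|R|$, and both $|R|$ and $\Barc^nP_R$ are perfect $\Lambda$-modules.

\begin{defn}
A \emph{formal prestack} is a functor $Y\colon\Art\to\cS$ such that $Y(\one)$ is contractible. It is canonically pointed, since $\one$ is initial. We set
\[
\QCoh^n(Y)=\lim_{R\in\Art,\ y\in Y(R)}\RMod^n_{|R|}\ \in\ \V_n .
\]
For augmented $\Lambda$-algebras $A$ and $B$ we define formal prestacks
\[
\X_A(R)=\Map^\aug(P_R,A),\qquad \Spf B\,(R)=\Map^\aug(B,|R|).
\]
\end{defn}

In the plain setting $\X_A$ is Lurie's formal moduli problem. Since $|R|\simeq P_R^!$, in both settings we have
\begin{equation}\label{eq:spf}
\Spf B\simeq\X_{B^!}.
\end{equation}

\section{Higher Koszul duality via formal spectra}\label{sec:formal}

\subsection{\texorpdfstring{$\E_n$}{En}-Koszul duality for arbitrary algebras}

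\begin{construction}
The \emph{enveloping algebra} of a formal prestack $Y$ is the augmented algebra
\[
U(Y)=\colim_{R\in\Art,\ y\in Y(R)}P_R .
\]
The indexing category has an initial object, so it is weakly contractible. Hence $\RMod^n$ takes this colimit to a colimit in $\V_n$, and $\LMod^n$ takes it to a limit. The functors $\theta_{P_R}$ of Lemma \ref{lem:theta} therefore assemble into a functor
\[
\Phi_Y\colon\QCoh^n(Y)\longrightarrow\lim_{(R,y)}\LMod^n_{P_R}\simeq\LMod^n_{U(Y)} .
\]
A map $Y\to\X_A$ induces a map $U(Y)\to A$.
\end{construction}

\begin{theorem}\label{thm:main}
Let $A$ be an augmented $\E_n$-algebra over $\Lambda$, and let $Y=\tau_{\geqslant n}\X_A$. Then $U(Y)\simeq A$, and $\Phi_Y$ is an equivalence
\[
\QCoh^n(\tau_{\geqslant n}\X_A)\simeq\LMod^n_A .
\]
In particular $\QCoh^n(\tau_{\geqslant n}\Spf B)\simeq\LMod^n_{B^!}$ for every augmented $\E_n$-algebra $B$.
\end{theorem}

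The last assertion follows from the others by \eqref{eq:spf}. The others are the content of the next two propositions. Over a field, the comparison of $n$-fold loop spaces in the first proof is a form of the theorem of Lurie and Chen recalled in Section \ref{intro:koszul}.

\begin{proposition}\label{prop:connected}
If $Y$ is a formal prestack with $(n-1)$-connected values, then $\Phi_Y$ is an equivalence.
\end{proposition}
\begin{proof}
It suffices to show that $\Map(\D,\Phi_Y)$ is an equivalence for each $\D\in\V_n$. Put $\C=\Hom(\D,\one)$, and define functors $F,F'\colon\Art\to\cS$ by
\[
F(R)=\iota(\C\otimes\RMod^n_{|R|}),\qquad F'(R)=\iota(\C\otimes\LMod^n_{P_R}).
\]
Since $\RMod^n_{|R|}$ and $\LMod^n_{P_R}$ are dualizable, $\Map(\D,\Phi_Y)$ is the map $\Nat(Y,F)\to\Nat(Y,F')$ induced by $\theta$.

Both spaces map to $F(\one)=F'(\one)=\iota\C$ by evaluation at $\one$. A point $x\in\iota\C$ makes $F$ and $F'$ pointed, and the map on fibers over $x$ is
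\[
\Nat_*(Y,F)\longrightarrow\Nat_*(Y,F').
\]
As $Y$ has $(n-1)$-connected values, we may replace $F$ and $F'$ by $\tau_{\geqslant n}F$ and $\tau_{\geqslant n}F'$. So it is enough to show that $\Omega^nF(R)\to\Omega^nF'(R)$ is an equivalence for each $R$.

By \eqref{eq:loops}, this map is obtained by applying $\GL_1$ to $\End^n(\mathrm{id}_\C\otimes\theta_{P_R})$. The modules $|R|$ and $\Barc^nP_R$ are perfect. So Lemma \ref{lem:kunneth} and the naturality of the K\"unneth maps identify the latter with $\mathrm{id}_{\End^n\C}\otimes\End^n(\theta_{P_R})$. This is an equivalence by Lemma \ref{lem:theta}.
\end{proof}

\begin{proposition}\label{prop:envelope}
For $Y=\tau_{\geqslant n}\X_A$, the map $U(Y)\to A$ is an equivalence.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:biduality} we may regard $Y$ as a presheaf on $\Cell$. Then $U(Y)$ is the colimit of the algebras $|P|$ over the category $I$ of pairs $(P\in\Cell,\ y\in Y(P))$. The presheaf $\X_A$ takes finite coproducts to products, and so does $Y$. Thus $I$ has finite coproducts, and is sifted. It follows that
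\[
\m_{U(Y)}\simeq\colim_I|\m_P|\simeq\colim_{w\geqslant1}\ \colim_I F_w\m_P .
\]
(In the plain setting, omit $w$ and $F_w$ here and below.) We show that $\colim_IF_w\m_P\to\m_A$ is an equivalence for each $w\geqslant1$.

For $j\geqslant n$, the algebra $P_j=\Free(\Lambda(w)[-j])$ lies in $\Cell$, and it corepresents the functor $P\mapsto\Omega^\infty(F_w\m_P[j])$. Since $Y$ is the colimit of the representable presheaves indexed by $I$, we get
\begin{equation}\label{eq:coyoneda}
\colim_I\Omega^\infty(F_w\m_P[j])\simeq Y(P_j)=\tau_{\geqslant n}\Omega^\infty(\m_A[j]).
\end{equation}
The map from \eqref{eq:coyoneda} to $\Omega^\infty(\m_A[j])$ is the covering map. As $I$ is weakly contractible, \eqref{eq:coyoneda} is also a colimit of pointed spaces.

Every spectrum $M$ is naturally $\colim_j\Sigma^{-j}\Sigma^\infty\Omega^\infty(M[j])$. Exchanging colimits, we find that $\colim_IF_w\m_P$ is the spectrum associated with a prespectrum whose $j$-th space is \eqref{eq:coyoneda}. Its $i$-th homotopy group is
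\[
\colim_j\ \pi_{i+j}\,\tau_{\geqslant n}\Omega^\infty(\m_A[j])=\pi_i\m_A ,
\]
because $i+j\geqslant n$ for large $j$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:connective}
If $\m_A$ is connective, then $\X_A$ has $(n-1)$-connected values, and
\[
\QCoh^n(\X_A)\simeq\LMod^n_A .
\]
In particular, if $\m_{B^!}$ is connective, then $\QCoh^n(\Spf B)\simeq\LMod^n_{B^!}$.
\end{theorem}
\begin{proof}
Let $R'=R\times_{\one\oplus L[j]}\one$ with $j\geqslant1$. Then $P_{R'}$ is the pushout of $P_R\leftarrow\Free(\Lambda[-j-n])\to\Lambda$. So there is a fiber sequence
\[
\X_A(R')\longrightarrow\X_A(R)\longrightarrow\Omega^\infty(\m_A[j+n]),
\]
whose base is $n$-connected. By induction every value of $\X_A$ is $(n-1)$-connected. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:main} and examples}

\begin{remark}
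By Corollary \ref{cor:units}, $\Omega^n\X_A(R)$ is the $\E_n$-group of units of $A\otimes|R|$ that are congruent to $1$ modulo $\m_A\otimes\m_{|R|}$. The prestack $\tau_{\geqslant n}\X_A$ is the $n$-fold delooping of this group. So Theorem \ref{thm:main} says that an action of $A$ on an $(n-1)$-category is the same as a representation of its formal group of units. In this sense every augmented $\E_n$-algebra is a group algebra.
\end{remark}

\begin{porism}
The proof of Proposition \ref{prop:connected} works for an arbitrary pointed $(\C,x)$ in $\V_n$, and $\Nat_*(Y,F')\simeq\Map(U(Y),\End^n\C)$. Hence, if $\m_A$ is connective, the space of deformations of $x$ parametrized by $\X_A$ is exactly $\Map(A,\End^n\C)$.
\end{porism}

For a coaugmented $\E_n$-coalgebra $C$, let $\Spf C^\vee$ denote the formal prestack that sends $R$ to the space of coaugmented coalgebra maps $|R|^\vee\to C$. We propose $\QCoh^n(\Spf C^\vee)$ as the $n$-category of iterated $C$-comodules.

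\begin{corollary}\label{cor:coalgebra}
For every $C$ we have $\QCoh^n(\tau_{\geqslant n}\Spf C^\vee)\simeq\LMod^n_{\Cobar^nC}$. If the augmentation ideal of $\Cobar^nC$ is connective, the cover can be omitted.
\end{corollary}
\begin{proof}
We have $|R|^\vee\simeq\Barc^nP_R$. So $\Spf C^\vee\simeq\X_{\Cobar^nC}$ by the bar--cobar adjunction.
\end{proof}

We end this section by showing that neither the completion nor the cover can be avoided in general. Here we are in the plain setting.

\begin{proposition}\label{prop:nomorita}
Let $A$ be a connective $\kk$-algebra with $\pi_0A=\kk$. If $\theta_A\colon\RMod^n_{A^!}\to\LMod^n_A$ is an equivalence, then $A\simeq\kk$.
\end{proposition}
\begin{proof}
Put $A'=\Barc^{n-1}A$. Applying $\End^{n-1}$ and Lemma \ref{lem:kunneth}(2), we get an equivalence $\RMod_{A^!}\simeq\LMod_{A'}$ that sends $A^!$ to $\kk$. So $\kk$ is a compact generator of $\LMod_{A'}$. Therefore $\kk\otimes_{A'}\kk$ is finite dimensional. So is $A'$, which lies in the thick subcategory generated by $\kk$. Let $d$ and $e$ be the top degrees of $\kk\otimes_{A'}\kk$ and of $A'$.

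Filter $\kk=A'\otimes_{A'}\kk$ by the Postnikov tower of the first factor. The layers are $\pi_iA'[i]\otimes(\kk\otimes_{A'}\kk)$, and the top one shows that $\pi_{d+e}\kk\neq0$. Hence $e=0$ and $A'\simeq\kk$. The bar construction shifts the lowest homotopy group of a $1$-connective augmentation ideal up by one, so $A\simeq\kk$.
\end{proof}

\begin{warning}\label{warn:cover}
Let $B=\kk\oplus\kk$ be the dual numbers, so that $B^!=\Free(\kk[-n])$. Since $B$ is Artinian, $\QCoh^n(\Spf B)=\RMod^n_B$, and restriction to $\tau_{\geqslant n}\Spf B$ is the functor $\theta_{B^!}$. On $\End^{n-1}$ it induces a functor $\RMod_B\to\LMod_T$, where $T$ is the free associative algebra on $\kk[-1]$. By naturality along $B\to\kk$, it sends $M$ to a module with underlying complex $M\otimes_B\kk$. This is finite dimensional when $M$ is compact, whereas the compact module $T$ is not. So the restriction is not an equivalence.
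\end{warning}

\section{Higher Koszul duality via coaffine stacks}\label{sec:coaffine}
Throughout this section $\Lambda=\kk$ is a field and we use the plain setting.

\subsection{Sheaves on the noncommutative cospectrum}

\begin{parag}
A \emph{prestack} is a functor to $\cS$ from the category of connective $\E_n$-algebras over $\kk$ of dimension less than $\kappa$. These algebras are not augmented. We define $\QCoh^n(Y)=\lim_{(R,y)}\RMod^n_R$ as before. The \emph{cospectrum} of an algebra $B$ is the prestack $\cSpec B=\Map(B,-)$.

A point of $Y(\kk)$ makes $Y$ pointed. Its \emph{formal completion} is then the formal prestack
\[
\widehat Y(R)=\fib(Y(R)\to Y(\kk)),\qquad R\in\Art ,
\]
and there is a restriction functor $\QCoh^n(Y)\to\QCoh^n(\widehat Y)$. If $B$ is augmented, the formal completion of $\cSpec B$ is $\Spf B$. For a connective $\kk$-module $N$ we define a pointed prestack, and compute its completion:
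\[
\G_N(R)=\Omega^\infty(N\otimes R),\qquad\widehat\G_N(R)=\Omega^\infty(N\otimes\m_R).
\]
We call an algebra $A$ \emph{connected of finite type} if it is connective, $\pi_0A=\kk$, and each $\pi_iA$ is finite dimensional.
\end{parag}

\begin{theorem}\label{thm:coaffine}
Let $\kk$ have characteristic zero, and let $A$ be connected of finite type. Then the functors
\[
\QCoh^n(\cSpec A^!)\longrightarrow\QCoh^n(\Spf A^!)\overset{\Phi}{\longrightarrow}\LMod^n_A
\]
are equivalences.
\end{theorem}

For $A=\mathrm C_\bullet(\Omega^nX;\kk)$, a comparison with \cite[Theorem C]{PPS} shows that the commutative and the noncommutative cospectra of $\mathrm C^\bullet(X;\kk)$ carry equivalent $n$-categories of sheaves.

We first describe the cospectrum. This works in any characteristic.

\begin{lemma}\label{lem:cospectrum}
Let $A$ be connected of finite type, and put $B=A^!$ and $Y=\cSpec B$. Then $A\simeq B^!$, the values of $Y$ are $n$-connected, and $\Omega^nY\simeq\G_{\m_A}$ as pointed prestacks.
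\end{lemma}
\begin{proof}
Let $A_t=\tau_{\leqslant t}A$. For $t\geqslant1$, the map $A_t\to A_{t-1}$ is a square-zero extension by $\pi_tA[t]$ \cite[\S7.4.1]{HA}. The module structure on $\pi_tA$ is trivial because $\pi_0A=\kk$. So $A_t$ is a pullback of $\kk\to\kk\oplus\pi_tA[t+1]$ along a map from $A_{t-1}$, and it is Artinian. The map $\Barc^nA\to\Barc^nA_t$ is an isomorphism on $\pi_i$ for $i\leqslant t$. Hence $B\simeq\colim A_t^!$, and $B^!\simeq\lim A_t\simeq A$.

By Proposition \ref{prop:biduality}, for connective $R$ there are fiber sequences
\[
\Map(A_t^!,R)\longrightarrow\Map(A_{t-1}^!,R)\longrightarrow\Omega^\infty(\pi_tA\otimes R[t+n+1]).
\]
The base is $(n+1)$-connected. So the spaces $\Map(A_t^!,R)$ are $n$-connected, and the transition maps are surjective on $\pi_{n+1}$. Their limit $Y(R)$ is therefore $n$-connected.

The dual of $\Barc^nB$ is $A$. So, for connective $R$, the K\"unneth map $R\otimes A\to\Hom(\Barc^nB,R)$ is the map
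\[
\bigoplus_i\pi_iA\otimes R[i]\longrightarrow\prod_i\pi_iA\otimes R[i],
\]
which is an equivalence. The map $R\otimes A\to R$ is an isomorphism on $\pi_0$. By Corollary \ref{cor:units}, $\Omega^nY(R)$ is thus the fiber of $\Omega^\infty(R\otimes A)\to\Omega^\infty R$ over $1$. Subtracting the unit identifies it with $\G_{\m_A}(R)$.
\end{proof}

The main step is the following algebraization statement, whose proof we defer to Section \ref{sec:algebraization}.

\begin{proposition}\label{prop:algebraization}
Let $\kk$ have characteristic zero. Let $Y$ be a pointed prestack with $n$-connected values, such that $\Omega^nY\simeq\G_N$ as pointed prestacks for some $1$-connective $N$. Then $\QCoh^n(Y)\to\QCoh^n(\widehat Y)$ is an equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:coaffine}]
The first functor is an equivalence by Lemma \ref{lem:cospectrum} and Proposition \ref{prop:algebraization}. The second is an equivalence by Theorem \ref{thm:connective}, since $A^{!!}\simeq A$.
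\end{proof}

\subsection{Proof of Proposition \ref{prop:algebraization}}\label{sec:algebraization}
We shall reduce the proposition to a statement about cohomology with abelian coefficients. For a functor $M$ from connective algebras to spectra, and a prestack or formal prestack $Y$, write
\[
\RG(Y,M)=\lim_{(R,y)}M(R).
\]
This takes colimits in $Y$ to limits. An additive functor $\Theta$ from $\Mod_\kk$ to abelian groups gives such an $M$, by evaluation on underlying modules.

\begin{lemma}\label{lem:prorep}
Let $V$ be a finite dimensional vector space and $S=\Free(V)$. Let $S_w=\bigoplus_{u\leqslant w}T_u(V)$ be its truncation in weights $\leqslant w$, an Artinian algebra. For $R\in\Art$, the map
\[
\colim_w\Map^\aug(S_w,R)\longrightarrow\Map^\aug(S,R)
\]
is an equivalence.
\end{lemma}
\begin{proof}
Both sides preserve the pullbacks of Definition \ref{def:art}, so we may take $R=\kk\oplus\kk[j]$. For any augmented $S'$ we then have $\Map^\aug(S',R)\simeq\Omega^\infty(\m_{S'^!}[j+n])$. So we need $\colim_wS_w^!\simeq S^!$.

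The group $\pi_i\Barc^nS_w$ is finite dimensional and graded by weight. Its dual is therefore the direct sum of the duals of its weight spaces. Each weight space agrees with that of $\pi_i\Barc^nS$ once $w$ is large. Since $\Barc^nS=\kk\oplus V[n]$ is finite dimensional, the claim follows.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\kk$ have characteristic zero, let $N$ be $1$-connective, and let $\Theta$ be additive. Then $\RG(\G_N,\Theta)\to\RG(\widehat\G_N,\Theta)$ is an equivalence.
\end{lemma}
\begin{proof}
Both $\G_N$ and $\widehat\G_N$ commute with sifted colimits of connective modules $N$. So we may assume that $N$ is finite dimensional. Write $N=|N_\bullet|$, where $N_\bullet$ is a simplicial finite dimensional vector space. The cosimplicial vector space $V^\bullet=N_\bullet^\vee$ has cohomology in degrees $\geqslant1$.

The prestack $\G_{N_s}$ is corepresented by $\Free(V^s)$. By Lemma \ref{lem:prorep}, $\widehat\G_{N_s}$ is the colimit of the functors corepresented by the weight truncations of $\Free(V^s)$. After applying $\Theta$, the tower of truncations has split surjective transition maps. So we must show that
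\begin{equation}\label{eq:sumprod}
\Theta\Big(\bigoplus_wT_w(V^\bullet)\Big)\longrightarrow\prod_w\Theta\big(T_w(V^\bullet)\big)
\end{equation}
is a quasi-isomorphism of cosimplicial abelian groups.

The functor $\Theta$ factors through the homotopy category of $\Mod_\kk$, which is the semisimple abelian category of graded vector spaces. In this category
\[
T_w(V^\bullet)=\big(\mathrm H_*(\Conf_w(\mathbb R^n);\kk)\otimes(V^\bullet)^{\otimes w}\big)_{\Sigma_w}.
\]
Coinvariants are exact in characteristic zero. So, by the K\"unneth formula, the cohomology $H^s_w$ of the associated cochain complex vanishes for $s<w$. By semisimplicity this complex is homotopy equivalent to $H^\bullet_w$ with the zero differential. Direct sums, products and additive functors preserve homotopy equivalences. Thus, on cohomology in degree $s$, the map \eqref{eq:sumprod} is
\[
\Theta\Big(\bigoplus_{w\leqslant s}H^s_w\Big)\longrightarrow\prod_{w\leqslant s}\Theta(H^s_w).
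\]
This is an isomorphism, because the sum is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebraization}]
For $R\in\Art$ the map $Y(R)\to Y(\kk)$ has a section, so $\widehat Y$ also has $n$-connected values. Hence $Y$ and $\widehat Y$ are the realizations of the $n$-fold bar constructions on their $n$-fold loop objects. Formal completion commutes with loops and products. So the terms of these multisimplicial objects are of the form $\G_{N^{\oplus r}}$ and $\widehat\G_{N^{\oplus r}}$, compatibly. By Lemma \ref{lem:linear},
\begin{equation}\label{eq:cohomology}
\RG(Y,\Theta)\simeq\RG(\widehat Y,\Theta)\quad\text{for every additive }\Theta .
\end{equation}

As in the proof of Proposition \ref{prop:connected}, it suffices to fix a pointed $\C\in\V_n$, put $F(R)=\iota(\C\otimes\RMod^n_R)$, and show that
\[
\Nat_*(Y,F)\longrightarrow\Nat_*(\widehat Y,F|_{\Art})
\]
is an equivalence. Say that a pointed prestack $F$ is \emph{good} if it has this property. Good prestacks are closed under limits. Since $Y$ and $\widehat Y$ have $n$-connected values, it is enough to prove that $W=\tau_{\geqslant n+1}F$ is good.

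By \eqref{eq:loops} and Lemma \ref{lem:kunneth}(1), for $s\geqslant n+1$ we have
\[
\pi_sW(R)\cong\Theta_s(R),\qquad\text{where }\ \Theta_s(M)=\pi_{s-n}\Hom_E(e,e\otimes M),
\]
naturally in $R$. The functor $\Theta_s$ is additive in the module $M$. By \eqref{eq:cohomology}, all the Eilenberg--MacLane prestacks $K(\Theta_s,i)$ are good. The values of $W$ are pointed and simply connected, so there are natural fiber sequences
\[
\tau_{\leqslant s}W\longrightarrow\tau_{\leqslant s-1}W\longrightarrow K(\Theta_s,s+1).
\]
By induction each $\tau_{\leqslant s}W$ is good. Hence so is their limit $W$.
\end{proof}

\begin{remark}
The characteristic was used only to control $T_w$ in Lemma \ref{lem:linear}. For $n=1$ we have $T_w(V)=V^{\otimes w}$, so in that case Theorem \ref{thm:coaffine} holds over every field.
\end{remark}

\subsection{The case of positive characteristic}
We now show that Theorem \ref{thm:coaffine} fails in characteristic $p$, and that it does so already on global functions. Let $\cO$ be the functor $R\mapsto R$.

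\begin{theorem}\label{thm:charp}
Let $\kk=\F_p$, let $n\geqslant2$, and let $A=\kk\oplus\kk[1]$. Then $\RG(\cSpec A^!,\cO)$ is not equivalent to $A^!$. Consequently the functor $\QCoh^n(\cSpec A^!)\to\LMod^n_A$ is not an equivalence.
\end{theorem}

Put $Y_r=\G_{\kk[r]}$ and $m=n+1$. Then $A^!=\Free(\kk[-m])$ and $\cSpec A^!=Y_m$. Let $V_r^\bullet$ be the cosimplicial vector space whose normalization is $\kk$ in degree $r$. As in the proof of Lemma \ref{lem:linear},
\[
\RG(Y_r,\tau_{\leqslant t}\cO)\simeq\Tot\,\tau_{\leqslant t}\Free(V_r^\bullet).
\]
Since $n\geqslant2$, the ring $\pi_0R$ is a commutative $\F_p$-algebra. So the map $a\mapsto a^{p^j}$ gives a natural transformation
\[
\varphi_{r,j}\colon Y_r(R)\longrightarrow K(\pi_0R,r)\longrightarrow K(\pi_0R,r),
\]
that is, a class in $\pi_{-r}\RG(Y_r,\tau_{\leqslant0}\cO)$. For fixed $r$ these classes are pairwise distinct, as one sees by taking $R=\F_p[z]$.

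\begin{lemma}\label{lem:frobenius}
If $p^j>2t$, then $\varphi_{m,j}$ lifts to $\pi_{-m}\RG(Y_m,\tau_{\leqslant t}\cO)$.
\end{lemma}
\begin{proof}
Choose $r\geqslant\max(m,t+2)$. It suffices to lift $\varphi_{r,j}$. Indeed, a lift is a natural map $Y_r(R)\to\Omega^\infty(\tau_{\leqslant t}R[r])$. It can be made pointed because $\pi_{-r}\kk=0$, and looping it $r-m$ times gives a lift of $\varphi_{m,j}$.

Put $w=p^j$. The class $\varphi_{r,j}$ is the image of the generator of $\mathrm H^r(V_r^\bullet)$ under the linear map
\[
V_r^\bullet\longrightarrow\Sym^w(V_r^\bullet)=\pi_0T_w(V_r^\bullet),\qquad v\mapsto v^w .
\]
So we may work in the summand of weight $w$. The obstructions to lifting then lie in the groups
\begin{equation}\label{eq:obstruction}
\mathrm H^{r+i+1}\big(\pi_iT_w(V_r^\bullet)\big),\qquad1\leqslant i\leqslant t .
\end{equation}

We use Cohen's computation \cite[Part III, Theorem 3.1]{CLM}. For a finite dimensional vector space $V$, the ring $\pi_*\Free(V)$ is free graded commutative (polynomial if $p=2$). Its generators are a basis of $V$, together with classes of positive degree obtained from it by Browder brackets and Dyer--Lashof operations. Each of the latter has weight at most twice its degree. Indeed, a bracket of length $\ell\geqslant2$ has degree at least $\ell-1$. An operation multiplies the weight by $p$ and the degree by at least $p$. On a class of degree $0$ it yields a class of degree at least $2p-3$.

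Thus $\pi_*\Free(V)$ is a free $\Sym(V)$-module. Let $G_{i,u}(V)$ be the part of degree $i$ and weight $u$ of $\pi_*\Free(V)\otimes_{\Sym(V)}\kk$. For $i\geqslant1$ it vanishes unless $1\leqslant u\leqslant2i$. Filter $\pi_*\Free(V)$ by the submodules generated in weights $\leqslant u$. This gives a finite filtration of $\pi_iT_w(V)$, natural in $V$, with quotients
\[
\Sym^{w-u}(V)\otimes G_{i,u}(V),\qquad1\leqslant u\leqslant2i .
\]
Since $w>2t$, both factors vanish when $V=0$. Now $V^s_r=0$ for $s<r$. So each factor, evaluated on $V_r^\bullet$, has cohomology in degrees $\geqslant r$. By the Eilenberg--Zilber and K\"unneth theorems, their tensor product has cohomology in degrees $\geqslant2r$. (This is the mechanism of Pirashvili's vanishing lemma \cite{Pir}.) As $r+i+1<2r$, the groups \eqref{eq:obstruction} vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Suppose that $\RG(Y_m,\cO)\simeq\Free(\kk[-m])$. For $w\geqslant1$, the summand $T_w(\kk[-m])$ lies in degrees $\leqslant-m-2(w-1)$. So $\pi_{-m}\RG(Y_m,\cO)=\F_p$ and $\pi_{-m-1}\RG(Y_m,\cO)=0$.

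Let $M_t=\pi_{-m}\RG(Y_m,\tau_{\leqslant t}\cO)$. This group is countable, since it has a finite filtration by subquotients of the countable groups $\mathrm H^{m+i}(\pi_i\Free(V_m^\bullet))$. We have $\RG(Y_m,\cO)\simeq\lim_t\RG(Y_m,\tau_{\leqslant t}\cO)$. By the Milnor sequence, $\lim M_t$ is finite and $\lim^1M_t=0$.

A tower of countable groups with vanishing $\lim^1$ satisfies the Mittag-Leffler condition \cite{Gray}. So for large $t$ the image of $M_t$ in $M_0$ equals the image of $\lim M_t$, and is finite. But by Lemma \ref{lem:frobenius} it contains $\varphi_{m,j}$ for all large $j$. This is a contradiction.

For the last assertion, the functor in question is pointed. The right adjoint $\End^n$ takes its source to $\RG(Y_m,\cO)$. By Lemma \ref{lem:theta}, it takes its target to $A^!$.
\end{proof}

By Theorem \ref{thm:connective} and Lemma \ref{lem:cospectrum}, the equivalence $\QCoh^n(\Spf A^!)\simeq\LMod^n_A$ holds for every connected $A$ of finite type over every field, including the algebra of Theorem \ref{thm:charp}. It is therefore the formal spectrum, rather than the cospectrum, that carries $\E_n$-Koszul duality in all characteristics.

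\end{document}
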